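\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), leftmargin=2pc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[The cascade of del~Pezzo surfaces with one $\frac{1}{k}(1,1)$ point]{A short proof of the cascade theorem for del~Pezzo surfaces with one $\frac{1}{k}(1,1)$ point}
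\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavey--Prince showed that for $k>3$ the del~Pezzo surfaces whose only singularity is a $\frac{1}{k}(1,1)$ point form $k+6$ families, each having a model and a toric degeneration of codimension at most two in a toric variety. We give a short proof which uses neither the directed minimal model program nor Laurent inversion. The classification follows from one inequality for negative curves on the minimal resolution. One construction, in which the blown-up points collide, embeds and degenerates $k+5$ of the families inside $\PP(1,1,k)\times\PP^2$. As a supplement we show that every individual surface has a $\QQ$-Gorenstein degeneration to a toric del~Pezzo surface, again in codimension at most two.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
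%----------------------------------------------------------------------

Nine of the ten families of smooth del~Pezzo surfaces consist of blow-ups of the plane, and the tenth is reached from one of these by a single contraction. Reid--Suzuki~\cite{RS} call such a pattern a \emph{cascade}. Cavey--Prince proved that, over an algebraically closed field $\KK$ of characteristic zero, the pattern persists when $\PP^2$ is replaced by $\PP(1,1,k)$. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem~1.1]{CP}}]
\label{thm:cascade}
Let $k>3$. The del~Pezzo surfaces whose singular locus is one point of type $\frac1k(1,1)$ fall into exactly $k+6$ deformation classes, represented by:
\begin{enumerate}
\item the blow-ups $X_k^{(l)}$ of $\PP(1,1,k)$ in $l$ general smooth points, for $0\leq l\leq k+4$;
\item a surface $B_k$, obtained from a blow-up of $\PP(1,1,k)$ in $k+1$ smooth points by contracting a $(-1)$-curve.
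\end{enumerate}
Every surface in these classes embeds, together with a toric degeneration of it, in a toric variety with codimension at most two.
\end{thm}

The proof in~\cite{CP} has two parts. The classification follows the directed minimal model program of Corti--Heuberger~\cite{CH}: the extremal contractions of the singular surfaces are listed, and their compositions are analysed. The models come from Laurent inversion~\cite{CKP}, applied to eight series of polygons which depend on $l$ and on the parity of $k$. Each resulting complete intersection must then be identified with a member of the cascade.

We classify the surfaces by blowing down the minimal resolution as far as possible without contracting its exceptional curve. The order of the contractions plays no role, and the result has at most one negative curve, so it is $\PP^2$ or a Hirzebruch surface. To degenerate $X_k^{(l)}$ we let the $l$ points collide into the monomial scheme $\{x^l=y=0\}$. The moving points are cut out by three sections of one line bundle, so the whole family lies in $\PP(1,1,k)\times\PP^2$. The formulas are the same for all $k$ and $l$, and they apply to every surface in the class. The proof of Theorem~\ref{thm:cascade} is complete at the end of~\S\ref{sec:proof}.

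The degenerations in~\cite{CP} have a property which Theorem~\ref{thm:cascade} does not assert, but which matters in Mirror Symmetry: their toric fibres are del~Pezzo surfaces. Colliding the points achieves this only when $l\leq k+1$. In~\S\ref{sec:ample} we treat the last three classes, and obtain the following.

\begin{thm}
\label{thm:ample}
For every surface in Theorem~\ref{thm:cascade}, the embedded toric degeneration $\cX\to S$ can be chosen so that $-K_{\cX/S}$ is $\QQ$-Cartier and relatively ample.
\end{thm}

For those three classes the division by parity remains, and the ambient spaces and binomial limits are those of~\cite[\S4]{CP}, some of which go back to~\cite{RS}. However we derive the equations from an arbitrary given surface, and one lemma verifies all of the degenerations. The hypersurface model of $B_k$ is also due to~\cite{CP}. No result of that paper is assumed.

The closest precedent for our classification argument is the work of Cheltsov--Rubinstein~\cite{CR} and Rubinstein~\cite{Ru} on asymptotically log del~Pezzo pairs; Lemma~\ref{lem:negative}(ii) is the counterpart of~\cite[Lemmas~2.5 and~3.3]{CR}. They contract the $(-1)$-curves which meet the boundary, and then prove that the Picard rank has dropped to at most two. Here the $(-1)$-curves which miss the boundary are contracted as well, and the bound becomes immediate. Working on the minimal resolution is standard, as in the classifications in index two by Alexeev--Nikulin~\cite{AN} and Nakayama~\cite{Na}, and in index three by Fujita--Yasutake~\cite{FY}, which include the cases $k=4$ and $k=6$ respectively. Nakayama also uses products of weighted projective spaces as ambient varieties. Related classifications can be found in~\cite{Ku,Mi}.

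%----------------------------------------------------------------------
\section{Preliminaries on Surfaces}
%----------------------------------------------------------------------

\subsection{Surfaces with one singular point}
\label{sec:surfaces}

Fix $k\geq4$. A \emph{$k$-surface} is a normal projective surface $X$ such that $-K_X$ is ample and the singular locus of $X$ is one point of type $\frac1k(1,1)$. We write $\pi\colon Y\to X$ for its minimal resolution and $E\cong\PP^1$ for the exceptional curve. Then $E^2=-k$, and
\begin{equation}
\label{eq:D}
D:=-\pi^*K_X=-K_Y-\tfrac{k-2}{k}E
\end{equation}
is nef and big, and positive on every curve other than $E$. A \emph{ruling} is a morphism to $\PP^1$ with general fibre $\PP^1$.

\begin{lem}
\label{lem:negative}
Let $X$ be a $k$-surface.
\begin{enumerate}
\item The surface $Y$ is rational.
\item Every irreducible curve $\Gamma\neq E$ on $Y$ with $\Gamma^2<0$ is a $(-1)$-curve, and $E\cdot\Gamma\leq1$.
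\item If a ruling of $Y$ does not contract $E$, then each singular fibre is a sum of two $(-1)$-curves.
\end{enumerate}
\end{lem}
\begin{proof}
Kawamata--Viehweg vanishing for $-K_Y=D+\frac{k-2}{k}E$ gives $H^1(\cO_Y)=0$, and $D\cdot K_Y<0$ gives $H^0(2K_Y)=0$. So (i) follows from Castelnuovo's criterion. By~\eqref{eq:D},
\[
-K_Y\cdot\Gamma>\tfrac{k-2}{k}\,E\cdot\Gamma\geq\tfrac12\,E\cdot\Gamma\geq0.
\]
By adjunction $\Gamma$ is a $(-1)$-curve. The left-hand side is then $1$, which proves (ii). Finally, a fibre has anti-canonical degree two, so (iii) follows from (ii).
\end{proof}

\begin{dfn}
\emph{Deformation equivalence} of $k$-surfaces is generated by the flat projective families $\cX\to S$ over smooth connected curves such that $K_{\cX/S}$ is $\QQ$-Cartier and every fibre is a $k$-surface.
\end{dfn}

We use one standard fact from deformation theory: a one-parameter deformation of a quotient surface singularity with $\QQ$-Cartier canonical class is the quotient of an equivariant deformation of the index one cover (see~\cite{KSB}, and the summary in~\cite{A+}). For $\frac1k(1,1)$ this cover is smooth if $k$ is odd. If $k$ is even it is $\{ab=c^2\}$, with $\mu_{k/2}$ acting with weights $(1,1,1)$, and the versal deformation $\{ab=c^2+t\}$ is equivariant only for $k=4$. Hence
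\begin{equation}
\label{eq:rigid}
\text{such a deformation of $\tfrac1k(1,1)$ is trivial, unless $k=4$ and it is a smoothing.}
\end{equation}

As in~\cite[\S2.1]{CP}, a \emph{toric degeneration} is a flat proper morphism $\cX\to S$ of normal schemes whose fibre $X_0$ over a marked point is a normal toric variety. In our toric degenerations \emph{of $X$}, the base $S$ is an open subset of $\AA^1$ containing $0$ and $1$, the fibres $X_t$ with $t\neq0$ are $k$-surfaces, and $X_1\cong X$. The degeneration is \emph{embedded in $T$} if $\cX$ is a closed subvariety of $T\times S$.

\subsection{The surfaces in the cascade}

We regard $\PP(1,1,k)$ as the cone obtained by contracting the negative section of the Hirzebruch surface $\FF_k$.

\begin{dfn}
A surface \emph{of type $X_k^{(l)}$} is a blow-up of $\PP(1,1,k)$ in $l$ smooth points, no two of which lie on a line through the vertex. A surface \emph{of type $B_k$} is a hypersurface
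\[
\{x_0y=f(x_1,x_2)\}\subset\PP(1,1,1,k),
\]
where $y$ has weight $k$ and $f$ is a form of degree $k+1$ with distinct roots.
\end{dfn}

A surface $X$ of type $X_k^{(l)}$ has degree
\begin{equation}
\label{eq:degree}
K_X^2=\tfrac{(k+2)^2}{k}-l=k+4-l+\tfrac4k.
\end{equation}

\begin{lem}
\label{lem:ruling}
Suppose that a smooth projective surface $Y$ has a ruling with a section $E$ of self-intersection $-k$, and with $l$ singular fibres, each a sum of two $(-1)$-curves. Then $Y$ is the minimal resolution of a surface of type $X_k^{(l)}$, with exceptional curve $E$.
\end{lem}
\begin{proof}
In each singular fibre contract the component which misses $E$. The result is a $\PP^1$-bundle over $\PP^1$ with a section of self-intersection $-k$, that is, $\FF_k$.
\end{proof}

\begin{lem}
\label{lem:existence}
For $0\leq l\leq k+4$, the blow-up of $\PP(1,1,k)$ in $l$ general points is a $k$-surface.
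\end{lem}
\begin{proof}
Let $C\subset\PP^1\times\PP^1$ be the graph of $s\mapsto s^2$. Let $Y$ be the blow-up of the points $(i,i^2)$, $1\leq i\leq k+4$, and let $E$ be the strict transform of $C$. Since $C^2=4$, Lemma~\ref{lem:ruling} applies to the first projection, so $Y$ resolves a surface $X$ of type $X_k^{(k+4)}$.

The class $A=-K_Y-E$ is that of a fibre of the second projection, and $E$ meets every component of every such fibre. Hence $-\pi^*K_X=A+\frac2kE$ is positive on all curves other than $E$. Its square is $4/k$, so $-K_X$ is ample by the Nakai--Moishezon criterion. By the same criterion $-K$ stays ample when we undo some of the blow-ups of $\PP(1,1,k)$. This gives an example for each $l$, and ampleness is an open condition.
\end{proof}

We shall often use the following description of a blow-up. Let $C=\{g=0\}$ be a smooth curve on a smooth surface $Z$, and let $f$ be a section of a line bundle on $Z$ which cuts out distinct points on $C$. The blow-up $Y$ of these points lies in a $\PP^1$-bundle over $Z$ with fibre coordinates $(y:w)$. If $E$ is the strict transform of $C$, then
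\begin{equation}
\label{eq:chart}
Y=\{gy=fw\},\qquad E=Y\cap\{w=0\},\qquad Y\setminus E=\{gy=f\}.
\end{equation}

\begin{lem}
\label{lem:B}
A surface of type $B_k$ is a $k$-surface of degree $4+\frac4k$. Its minimal resolution is the blow-up of $\PP^2$ in the $k+1$ collinear points $\{x_0=f=0\}$, and $E$ is the strict transform of the line. It is obtained from a surface of type $X_k^{(k+1)}$ by contracting a $(-1)$-curve in the smooth locus.
\end{lem}
\begin{proof}
In the chart $y=1$ the equation eliminates $x_0$, so the surface has a $\frac1k(1,1)$ point at the vertex of $\PP(1,1,1,k)$. Blowing up the vertex gives a $\PP^1$-bundle over $\PP^2$, in which the strict transform is the surface~\eqref{eq:chart} with $g=x_0$. By adjunction $-K=\cO(2)$, which is ample of degree $4(k+1)/k$.

Now blow up a further point of $\PP^2$ which is not on the line. Projection from this point is a ruling to which Lemma~\ref{lem:ruling} applies, with $l=k+1$.
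\end{proof}

%----------------------------------------------------------------------
\section{Low codimension constructions}
\label{sec:models}
%----------------------------------------------------------------------

\subsection{Case $X_k^{(l)}$}

One construction covers all values of $l$.

\begin{pro}
\label{pro:collide}
Every $k$-surface $X$ of type $X_k^{(l)}$ has a toric degeneration $\cX\to\AA^1$ embedded in $\PP(1,1,k)\times\PP^2$. Moreover $K_\cX$ is $\QQ$-Cartier, and $X_t\cong X$ for all $t\neq0$.
\end{pro}
\begin{proof}
For $l=0$ take the constant family, so let $l\geq1$. Choose coordinates $(x_0:x_1:x_2)$ on $\PP(1,1,k)$ so that the $l$ points lie in the chart $x_0\neq0$. In the affine coordinates $x=x_1/x_0$, $y=x_2/x_0^k$ they are $(a_i,b_i)$, with the $a_i$ distinct. Let $g$ be the polynomial of degree less than $l$ with $g(a_i)=b_i$, and define polynomials in $x$, $y$, $t$ by
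\[
f_t=\prod_{i=1}^l(x-ta_i),\qquad g_t=t^lg(x/t),\qquad h_t=\prod_{i=1}^l(y-t^lb_i).
\]
The scheme $\cP=\{f_t=y-g_t=0\}$ is isomorphic to a reduced union of $l$ lines in the $(x,t)$-plane. It is therefore the reduced union of the sections $t\mapsto(ta_i,t^lb_i)$. In particular $\cP$ is closed in $\PP(1,1,k)\times\AA^1$, and $h_t$ lies in its ideal. Let $\cX$ be the blow-up of $\PP(1,1,k)\times\AA^1$ along $\cP$.

Put $y'=y-g_t$. Over our chart $\cX$ is the hypersurface $\{uf_t=vy'\}$ in $\AA^3\times\PP^1$, which is covered by the open sets $\{y'=uf_t\}$ and $\{vy'=f_t\}$. These hypersurfaces, and their fibres over $\AA^1$, have at most isolated singularities, so they are normal and Gorenstein. Away from $\cP$ the blow-up changes nothing. Thus $\cX$ is normal and flat over $\AA^1$, its fibres are normal, and $K_\cX$ is $\QQ$-Cartier. The same equation shows that $X_t$ is the blow-up of the fibre of $\cP$ over $t$. For $t\neq0$ the automorphism $(x,y)\mapsto(tx,t^ly)$ of $\PP(1,1,k)$ gives $X\cong X_t$. The fibre $X_0$ is the blow-up of the monomial ideal $(x^l,y)$, so it is toric.

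It remains to embed $\cX$. Give $x$ and $y$ weights $1$ and $k$. The polynomials
\[
f_t,\qquad y-g_t+f_t^{\,k},\qquad h_t
\]
have weighted degree at most $kl$, so they define sections of the line bundle $\cO(kl)$. On our chart they generate the ideal of $\cP$. On the curve $\{x_0=0\}$ the third restricts to $x_2^l$, which vanishes only at $(0:1:0)$, and there the second does not vanish. Hence the three sections generate the ideal sheaf of $\cP$ everywhere. The blow-up $\cX$ is therefore the closure of the graph of the rational map to $\PP^2$ which they define, a closed subvariety of $\PP(1,1,k)\times\PP^2\times\AA^1$.
\end{proof}

\subsection{Case $B_k$}

Here the surface is already a hypersurface, and we let the roots of $f$ collide.

\begin{pro}
\label{pro:B}
Every surface $X$ of type $B_k$ has a toric degeneration $\cX\to\AA^1$ embedded in $\PP(1,1,1,k)$, with $-K_\cX$ $\QQ$-Cartier and relatively ample.
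\end{pro}
\begin{proof}
Choose coordinates in which $f=\prod(x_1-a_ix_2)$, and let $\cX=\{x_0y=\prod(x_1-ta_ix_2)\}$. The fibres with $t\neq0$ are isomorphic to $X$, and $X_0=\{x_0y=x_1^{k+1}\}$ is a normal toric surface. So $\cX$ is normal, and $-K_\cX=\cO(2)$ by adjunction.
\end{proof}

%----------------------------------------------------------------------
\section{The Proof of Theorem~\ref{thm:cascade}}
\label{sec:proof}
%----------------------------------------------------------------------

\begin{pro}
\label{pro:classification}
Every $k$-surface is of type $B_k$, or of type $X_k^{(l)}$ with $0\leq l\leq k+4$.
\end{pro}
\begin{proof}
Among the birational morphisms $\sigma\colon Y\to Z$ to smooth projective surfaces which do not contract $E$, choose one with $Z$ of least Picard rank. By Lemma~\ref{lem:negative}(ii) the exceptional curves of $\sigma$ are $(-1)$-curves which meet $E$ at most once. So $\sigma$ is the blow-up of distinct points, its \emph{centres}, and $C=\sigma(E)$ is a smooth rational curve.

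A negative curve on $Z$ other than $C$ has a negative strict transform. By the same lemma it misses the centres and is a $(-1)$-curve, contrary to the choice of $Z$. Thus $Z$ has no negative curve except possibly $C$. Every smooth rational surface other than $\PP^2$ has a ruling, and a singular fibre contains at least two negative curves. Hence $Z$ is $\PP^2$ or some $\FF_n$.

We now look for a ruling of $Y$ which has $E$ as a section.
\begin{enumerate}
\item If $Z=\FF_n$ with $n>0$, then $C$ is the negative section, and we pull back the ruling of $Z$.
\item If $Z=\PP^1\times\PP^1$, then $C$ has genus zero, so its bidegree $(a,b)$ satisfies $(a-1)(b-1)=0$. Thus $C$ is a section of one of the projections.
\item If $Z=\PP^2$ and $C$ is a conic, then some centre lies on $C$, because $E^2<0$. Project from it.
\item If $Z=\PP^2$ and $C$ is a line which does not contain all the centres, project from a centre which is not on $C$.
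\end{enumerate}
In these cases $X$ is of type $X_k^{(l)}$, by Lemmas~\ref{lem:negative}(iii) and~\ref{lem:ruling}. The degree~\eqref{eq:degree} is positive and $4/k\leq1$, so $l\leq k+4$. In the only remaining case $C$ is a line containing all the centres. There are $k+1$ of them since $E^2=-k$, and $X$ is of type $B_k$ by Lemma~\ref{lem:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Proposition~\ref{pro:classification} lists $k+6$ types. By Lemmas~\ref{lem:existence} and~\ref{lem:B} they all occur and have the stated descriptions. The $k$-surfaces of each type are the fibres of a family with $\QQ$-Cartier canonical class over an irreducible base, namely an open set of $l$-tuples of points or of binary forms. So each type lies in a single deformation class.

The degree is a deformation invariant, and it separates all the types except $X_k^{(k)}$ and $B_k$. By~\eqref{eq:rigid}, a family of $k$-surfaces is locally trivial along its singular locus, so blowing up that locus gives a smooth family of pairs $(Y,E)$. In a smooth projective family of rational surfaces the Picard groups are identified by specialisation. Hence divisibility of $K_Y+E$ by $2$ is also a deformation invariant. For $B_k$ this class is the pull-back of $\cO_{\PP^2}(-2)$. For $X_k^{(k)}$ it has degree $-1$ on the exceptional curve over a blown-up point. So there are exactly $k+6$ classes.

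The embeddings and toric degenerations are given by Propositions~\ref{pro:collide} and~\ref{pro:B}.
\end{proof}

%----------------------------------------------------------------------
\section{Degenerations to toric del~Pezzo surfaces}
\label{sec:ample}
%----------------------------------------------------------------------

In this section we prove Theorem~\ref{thm:ample}. Proposition~\ref{pro:B} covers $B_k$, so let $X$ be a $k$-surface of type $X_k^{(l)}$ with $l\geq1$. In Proposition~\ref{pro:collide} the fan of $X_0$ has ray generators $(1,0)$, $(1,l)$, $(0,1)$ and $(-1,-k)$. These are all vertices of their convex hull precisely when $l\leq k+1$, and then $-K_{X_0}$ is ample. So we may assume that $k+2\leq l\leq k+4$.

\subsection{Binomial pencils}

Let $G=\GG_m^r$ act diagonally on $\AA^{r+c+2}$, with coordinates $\xi_i$ whose degrees are non-zero elements of $\ZZ_{\geq0}^r$. Given homogeneous polynomials $F_1,\ldots,F_c$, put
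\[
\omega=\sum\deg\xi_i-\sum\deg F_j.
\]
The GIT quotient $T$ of $\AA^{r+c+2}$ with respect to $\omega$ is a projective toric variety, on which $\omega$ defines an ample $\QQ$-Cartier class. A point is semistable if $\omega$ lies in the cone spanned by the degrees of its non-zero coordinates, and stable if $\omega$ lies in the interior of this cone in $\QQ^r$; see~\cite[Chapter~14]{CLS}. For $r=1$ the quotient is a weighted projective space, and all non-zero points are stable. Let $V$ be the semistable locus of $\{F_1=\cdots=F_c=0\}$.

\begin{lem}
\label{lem:pencil}
Suppose that:
\begin{enumerate}
\item all points of $V$ are stable, and the complement of one orbit $O$ in the scheme $V$ is a principal $G$-bundle over $Y\setminus E$;
\item there are binomials $H_j=\prod_{i\in I_j}\xi_i-M_j$, homogeneous of degree $\deg F_j$ and vanishing on $O$, where the $I_j$ are disjoint and non-empty and the $M_j$ are monomials in the remaining variables.
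\end{enumerate}
Then $X$ has a toric degeneration $\cX\to S$ embedded in $T$ with codimension $c$, such that $-K_\cX$ is $\QQ$-Cartier and relatively ample.
\end{lem}
\begin{proof}
By (i), $V$ is a complete intersection which is smooth in codimension one, so it is normal. Thus $V/G\subset T$ and $X$ are normal projective surfaces which become isomorphic after removing a point from each. By Zariski's main theorem they are isomorphic.

The binomials define a normal affine toric variety of dimension $r+2$. Indeed, modulo the $H_j$ every Laurent monomial has a unique representative whose least exponent on each $I_j$ is zero. The coordinate ring has as a basis the representatives with no negative exponent, and these form a saturated semigroup in a lattice of rank $r+2$.

Let $\cV\to\AA^1$ be the semistable locus of the pencil $\{tF_j+(1-t)H_j=0,\ 1\leq j\leq c\}$. The points at which the fibre is not normal of dimension $r+2$ form a closed invariant set. As $T$ is projective, the image of this set in $\AA^1$ is closed. Its complement $S$ contains $0$ and $1$. Over $S$ the complete intersection $\cV$ is flat with normal fibres. Taking invariants is exact and preserves normality, so the same holds for its quotient $\cX\subset T\times S$. The fibres are connected because $X_1\cong X$ is, and $X_0$ is toric.

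Let $T^\circ\subset T$ be the open set of stable orbits with trivial stabiliser. By (i), after deleting finitely many points other than $0$ and $1$ from $S$, the set $X_t\setminus T^\circ$ is finite for all $t\neq0$. Adjunction on $T^\circ$ then gives $-K_\cX\sim_\QQ\omega$ away from $X_0$. Since $X_0$ is a prime principal divisor, this holds on all of $\cX$.

By~\eqref{eq:rigid}, after shrinking $S$ again the fibres with $t\neq0$ are $k$-surfaces, provided that they are singular. The orbit $O$ lies in every fibre of $\cV$. Its stabiliser is non-trivial, since otherwise $X$ would be Gorenstein. So a slice to $O$ gives, locally, a normal finite cover of $X_t$ with an isolated branch point. By purity of the branch locus $X_t$ is singular.
\end{proof}

To find equations for $X$, take the ruling of $Y$ induced by $\FF_k$, and in each singular fibre contract the component which \emph{meets} $E$. This presents $Y$ as the blow-up of some $\FF_n$ in $l$ distinct centres on a section $C$, with $C^2=l-k>0$. By Lemma~\ref{lem:negative}(ii) we have $n\leq1$, and if $n=1$ then no centre lies on the negative section. Since $C^2\equiv n\bmod2$, we have $n=1$ for $l=k+3$, and $n=0$ for $l=k+2$ and $l=k+4$.

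\subsection{Cases $l=k+2$ and $l=k+3$, with $k=2m$}

If $l=k+2$, then $\FF_0$ is a quadric $\{q=0\}\subset\PP^3$ and $C$ is a plane section $\{x_3=0\}$. The $2m+2$ centres are cut out on this conic by a form $f$ of degree $m+1$. If $l=k+3$, we also contract the negative section. Then $Y$ is the blow-up of $\PP^2$ in $2m+4$ distinct points of a conic $\{q=0\}$, cut out by a form $f$ of degree $m+2$. We use the following data, where $y$ has weight $m$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
l & T & F_j & H_j\\ \hline
k+2 & \PP(1,1,1,1,m) & q,\quad x_3y-f & x_1x_2-x_0^2,\quad x_3y-x_0^{m+1}\\
k+3 & \PP(1,1,1,m) & qy-f & x_1x_2y-x_0^{m+2}
\end{array}
\]
In both cases $\omega=1$. By~\eqref{eq:chart}, Lemma~\ref{lem:pencil} applies, with $O$ the punctured $y$-axis.

\subsection{Cases $l=k+2$ and $l=k+3$, with $k=2m-1$}

Here $l=2m+1+n$. Choose Cox coordinates $x_0,x_1,u_0,u_1$ on $\FF_n$, and adjoin two variables $z_1,z_2$, with weight matrix
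\[
\begin{array}{cccccc}
x_0&x_1&u_0&u_1&z_1&z_2\\ \hline
1&1&n&0&m&m-1\\
0&0&1&1&m-1&m
\end{array}
\]
The smooth curve $C$ has degree $(n+1,1)$, and in suitable coordinates its equation is $g=x_0u_0-x_1^{n+1}u_1$. It is parametrised by $(x_0,x_1,u_0,u_1)=(s_0,s_1,s_1^{n+1},s_0)$. We may assume that $s_0=0$ is not a centre: for $n=0$ this is a choice of coordinates, and for $n=1$ this point lies on the negative section. The centres are then the roots of a binary form $s_0f-s_1^l$, where $f$ has degree $2m+n$.

The monomials $x_0u_1$, $x_1u_1$, $x_1^{1-n}u_0$ have degree $(1,1)$ and restrict to $s_0^2$, $s_0s_1$, $s_1^2$. Hence $f$ is the restriction of a form $h(x,u)$ of degree $(m+n,m)$. Put $p=(x_1^{1-n}u_0)^m$, and define $V$ by
\begin{equation}
\label{eq:odd}
z_1u_0+z_2x_1^{n+1}=h,\qquad z_1u_1+z_2x_0=p.
\end{equation}
Then $\omega=(1,1)$. The degrees of $x_0,x_1,z_1$ lie below the ray through $\omega$, and those of $u_1,z_2$ lie above it. The degree of $u_0$ lies above it if $n=0$, and on it if $n=1$.

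We check condition (i) of Lemma~\ref{lem:pencil}. At a strictly semistable point we would have $n=1$ and $u_0\neq0$, with all coordinates on one side of the ray vanishing. The second equation excludes this. All points with $x\neq0$ and $u\neq0$ are semistable, and there we may eliminate $z_2$ from~\eqref{eq:odd} to obtain
\[
gz_1=x_0h-x_1^{n+1}p.
\]
The right-hand side restricts to $s_0f-s_1^l$ on $C$. By~\eqref{eq:chart}, this part of $V$ is a principal $G$-bundle over $Y\setminus E$. At a point of $V$ with $x=0$ we have $z_1\neq0$ and $h=0$, so~\eqref{eq:odd} gives first $u_0=0$ and then $u_1=0$. At a point with $u=0$ we have $z_2\neq0$ and $h=p=0$, so $x=0$. The rest of $V$ is therefore the single orbit $O=\{x=u=0,\ z_1z_2\neq0\}$.

Lemma~\ref{lem:pencil} now applies, with the binomials $z_1u_0-x_1^{m+n}u_1^m$ and $z_2x_0-x_1^mu_1^m$.

\subsection{Case $l=k+4$}

Now $C\subset\PP^1\times\PP^1$ has degree two over the other factor. Let $\phi\colon Y\to\PP^1$ be the corresponding ruling, with fibre class $A$. Choose coordinates so that $\phi|_E$ is given by $(x_0:x_1)=(s_0^2:s_1^2)$. By Lemma~\ref{lem:negative}, every singular fibre has two components, each meeting $E$ once. So $\cO_Y(E)$ embeds every fibre as a plane conic, and embeds $Y$ as a divisor in the $\PP^2$-bundle $\PP(\phi_*\cO_Y(E))$. Consider the sequences
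\[
0\to\cO_Y(dA)\to\cO_Y(E+dA)\to\cO_E(2d-k)\to0,\qquad d\geq0.
\]
The $\KK[x_0,x_1]$-module $\bigoplus_dH^0(\cO_E(2d-k))$ is free on two generators $u,v$, which satisfy one irreducible quadratic relation:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
k & u,\ v & \text{degrees } d & \text{relation}\\ \hline
2m & 1,\ s_0s_1 & m,\ m+1 & v^2-x_0x_1u^2\\
2m-1 & s_0,\ s_1 & m,\ m & x_1u^2-x_0v^2
\end{array}
\]
Since $H^1(\cO_Y(dA))=H^1(\cO_{\PP^1}(d))=0$, the generators lift to $Y$. Together with the equation $w$ of $E$ they are fibre coordinates on the $\PP^2$-bundle. Thus $Y$ is defined by a quadratic form $Q(u,v,w)$ with coefficients in $\KK[x_0,x_1]$. The form $Q(u,v,0)$ defines $E$, so we may take it to be the relation in the table. Hence $F=Q(u,v,1)$ is weighted homogeneous of degree $k+2$, and by comparing degrees it differs from that relation by an element of the ideal $(x_0,x_1)^2$. By construction $\{F=0,\ x\neq0\}$ is a principal $\GG_m$-bundle over $Y\setminus E$.

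If $k=2m$, take the equation $F$ in $\PP(1,1,m,m+1)$. Then $\omega=1$, and $V\cap\{x=0\}$ is the punctured $u$-axis. Lemma~\ref{lem:pencil} applies, with the binomial $x_0uv-x_1^{k+2}$.

If $k=2m-1$, write $F=x_1P_0-x_0P_1$, where $P_0,P_1$ have degree $k+1$, and $P_0\equiv u^2$, $P_1\equiv v^2$ modulo $(x_0,x_1)$. Take the equations $x_0z=P_0$ and $x_1z=P_1$ in $\PP(1,1,m,m,k)$, so that again $\omega=1$. Where $x\neq0$, eliminating $z$ gives $F=0$, while $V\cap\{x=0\}$ is the punctured $z$-axis. Lemma~\ref{lem:pencil} applies, with the binomials $x_0z-x_1^{k+1}$ and $uv-x_1^{k+1}$.

In every case $c\leq2$, and this completes the proof of Theorem~\ref{thm:ample}. \qed

%----------------------------------------------------------------------
\end{document}
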